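\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Equilibria in Multi-Topology Games: A Short Proof of Decidability}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Algorithmic game theory}
\keywords{Multi-topology games, Nash equilibrium, Muller games}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Pla}{\mathsf{Pla}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\eve}{\mathtt{Eve}}
\newcommand{\adam}{\mathtt{Adam}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\WinTop}{\mathrm{WinTop}}
\newcommand{\vs}{\boldsymbol{\sigma}}
\newcommand{\va}{\boldsymbol{a}}

\begin{document}
\maketitle

\begin{abstract}
A multi-topology game is a concurrent parity game whose transition function is
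taken from a known finite list, but is not disclosed to the players. A strategy
profile is a conservative Nash equilibrium if no player can enlarge, by
deviating alone, the set of topologies in which she wins. Almagor and Guendelman
proved that the existence of such an equilibrium can be decided in 2-EXPTIME.
Their proof relies on the solution of three-player partial-information games,
and through it on the determinization of $\omega$-automata.

We give a short proof that needs neither. It consists of one direct reduction to
a two-player Muller game of perfect information. The same reduction yields their
EXPTIME bound for greedy equilibria, and also handles players who count their
winning topologies.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The components of a system may see its state and still be unsure what their own
actions do. This is the case, for instance, for processes that are not told
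which ports they are connected to. Almagor and Guendelman~\cite{AG22} model such
situations by \emph{multi-topology games} (MTGs). These are concurrent games
with several candidate transition functions, called topologies, in which each
player must use one strategy for all the candidates.

A strategy profile then gives each player a set of winning topologies. The
profile is a \emph{conservative Nash equilibrium} (CNE) if no player can replace
her set by a strict superset, and a \emph{greedy Nash equilibrium} (GNE) if no
player can win in any topology outside her set. The main theorem of~\cite{AG22}
places CNE existence in 2-EXPTIME, and a second construction there places GNE
existence in EXPTIME. What makes the conservative case difficult is that the
topologies cannot be examined one at a time.

\begin{example}[from~\cite{AG22}]
\label{ex:guess}
There is one player, with actions $1$ and $2$, and there are two topologies
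$t_1,t_2$. From the initial state, action $i$ leads to a winning sink in $t_i$
and to a losing sink in the other topology. The player can win in either
topology, but not in both, so every strategy is a CNE. The topology that refutes
a deviation depends on the deviation.
\end{example}

In this work we give a direct proof of both bounds. We view an equilibrium as a
profile that satisfies a list of claims of the form ``Player $p$ cannot win in
all the topologies of $K$ at once''. A claim about a history is justified by
claims about its one-step extensions, and these concern subsets of $K$. Along
any chain of justifications the set $K$ is therefore eventually constant. So the
chains need not be tracked: it is enough to check the claims that are passed on
unchanged forever, and this is a Muller condition.

The only external result we use is the classical algorithm for Muller games of
perfect information. Its short proof is included in the appendix.

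\subparagraph*{Related Work}
The closest work is~\cite{AG22}, which contains the only earlier proofs we know
of. Its main proof reduces CNE existence to the three-player partial-information
games of Chatterjee and Doyen~\cite{CD14}. These are solved by three further
reductions: the objective is made visible by determinizing an
automaton~\cite{CD10}, the third player is eliminated~\cite{CD14}, and then
partial information is eliminated~\cite{RCDH07}. A second proof in~\cite{AG22}
uses strategy logic with imperfect information~\cite{BMMRV21} and gives
3-EXPTIME.

Several of our ingredients are borrowed. From~\cite{AG22} we take the first
step, which is to fix the winning topologies of each player and to consider only
deviations that add one topology. Tracking the knowledge of the deviator, while
the protagonist selects the next observation for each knowledge set and action,
is the idea behind the elimination of the third player in~\cite{CD14}. Carrying
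a set of obligations is standard for alternating automata, e.g.,~\cite{MH84}.
Sets that shrink and hence stabilize are exploited in the suspect
game~\cite{BBMU15}, in multi-environment MDPs~\cite{VJJ23}, and in games against
a partially known opponent~\cite{AA26}. Our contribution is to combine these
ideas in a single game whose objective needs no automaton, and whose correctness
can be checked from the definitions.

\subparagraph*{Paper organization}
\cref{sec:prelim} fixes notation, and \cref{sec:threats} restates the definition
of a CNE in terms of threats. \cref{sec:CNE} proves the main theorem, and
\cref{sec:GNE} deduces its greedy counterpart. \cref{sec:discussion} records
further consequences.

\section{Preliminaries}
\label{sec:prelim}
We use the model of~\cite{AG22}. An \emph{MTG}
$\G=\langle\Pla,\St,s_0,\Act,\Top,(\delta_t)_t,(\alpha_{t,p})_{t,p}\rangle$
has finite nonempty sets $\Pla$ of players, $\St$ of states, $\Act$ of actions
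and $\Top$ of topologies, and an initial state $s_0$. Each topology $t$ has a
transition function $\delta_t:\St\times\Act^\Pla\to\St$ and, for each player
$p$, a \emph{parity objective} $\alpha_{t,p}\subseteq\St^\omega$. The latter is
given by a ranking $\St\to\mathbb{N}$, and consists of the sequences in which
the least rank seen infinitely often is even. As in~\cite{AG22}, transition
functions are given as tables, so the size $|\G|$ bounds each of $|\Pla|$,
$|\St|$, $|\Top|$ and $|\Act^\Pla|$.

We call every word $h\in\St^+$ a \emph{history}, whether or not it follows the
transitions. A \emph{strategy} is a function $\St^+\to\Act$. A \emph{profile}
$\vs=(\sigma_p)_{p\in\Pla}$ consists of a strategy for each player, and we
regard it as a function $\St^+\to\Act^\Pla$. We write $\vs[p\mapsto\tau]$ for
$\vs$ with $\sigma_p$ replaced by $\tau$, and similarly $\va[p\mapsto b]$ for
$\va\in\Act^\Pla$ and $b\in\Act$.

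The \emph{outcome} $\out_t(\vs,h)\in\St^\omega$ is obtained by starting from $h$
and repeatedly extending the current history $g$, with last state $s$, by
$\delta_t(s,\vs(g))$. The \emph{winning topologies} of $p$ are
$\WinTop^p(\vs)=\{t\mid \out_t(\vs,s_0)\in\alpha_{t,p}\}$. A profile $\vs$ is
\begin{itemize}
\item a \emph{CNE} if no player $p$ and strategy $\tau$ satisfy
  $\WinTop^p(\vs)\subsetneq\WinTop^p(\vs[p\mapsto\tau])$;
\item a \emph{GNE} if all players $p$ and strategies $\tau$ satisfy
  $\WinTop^p(\vs[p\mapsto\tau])\subseteq\WinTop^p(\vs)$.
\end{itemize}

\section{Threats in Multi-Topology Games}
\label{sec:threats}
A \emph{threat} is a pair $(p,K)$ with $p\in\Pla$ and
$\emptyset\neq K\subseteq\Top$. A profile $\vs$ \emph{blocks $(p,K)$ at a
history $h$} if
\[
  \text{for every strategy $\tau$ there is $t\in K$ such that }
  \out_t(\vs[p\mapsto\tau],h)\notin\alpha_{t,p}.
\]
When no history is mentioned we mean $h=s_0$. A set of threats is blocked if all
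its members are.

Blocking expresses that a player cannot win. To express also that she does win,
we give each player $p$ a \emph{shadow} $\bar p$. This is a new player whose
actions are ignored by the transition functions, and whose objective in $t$ is
the complement of $\alpha_{t,p}$ (add $1$ to the ranks). Call the resulting MTG
$\G^+$. The number of action profiles is squared, so $|\G^+|$ is polynomial in
$|\G|$. Since the strategies of the shadows affect no outcome, we do not
distinguish between a profile of $\G^+$ and its restriction to $\G$.

For a tuple $T=(T_p)_{p\in\Pla}$ of subsets of $\Top$, let
\[
  F_T=\{(\bar p,\{t\})\mid p\in\Pla,\ t\in T_p\}\ \cup\
      \{(p,T_p\cup\{t\})\mid p\in\Pla,\ t\in\Top\setminus T_p\}.
\]

\begin{lemma}
\label{lem:threats}
A profile $\vs$ blocks $F_T$ in $\G^+$ if and only if $\vs$ is a CNE of $\G$
with $\WinTop^p(\vs)=T_p$ for all $p\in\Pla$.
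\end{lemma}
\begin{proof}
Blocking the threats of $\bar p$ means that $T_p\subseteq\WinTop^p(\vs)$.
Blocking those of $p$ means that no $\tau$ satisfies
$T_p\subsetneq\WinTop^p(\vs[p\mapsto\tau])$. Both hold in a CNE with winning
sets $T$. Conversely, if both hold, then taking $\tau=\sigma_p$ shows that
$T_p=\WinTop^p(\vs)$, and the second condition becomes the definition of a CNE.
\end{proof}

\section{Existence of Conservative NE is in 2-EXPTIME}
\label{sec:CNE}
Our goal in this section is a new proof of the main theorem of~\cite{AG22}.

\begin{theorem}
\label{thm:CNE}
Whether a given MTG has a CNE can be decided in 2-EXPTIME.
\end{theorem}

By \cref{lem:threats}, the task is to decide whether some profile blocks a given
set of threats. We recall Muller games in \cref{sec:muller}, explain the idea of
our reduction to them in \cref{sec:overview}, and carry it out in
\cref{sec:reduction}.

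\subsection{Muller Games}
\label{sec:muller}
A \emph{Muller game} is played on a finite directed graph in which every vertex
has a successor. Each vertex belongs to $\eve$ or to $\adam$, and carries a
possibly empty subset of a finite nonempty set $C$ of colours. The owner of the
current vertex picks the next one, knowing the entire past. $\eve$ wins the
resulting infinite play if the set of colours seen infinitely often belongs to a
given family of subsets of $C$, which we represent by a table.

\begin{theorem}[McNaughton~\cite{McN93}, Zielonka~\cite{Zie98}]
\label{thm:muller}
In a Muller game with $N$ vertices and $c$ colours, the vertices from which
$\eve$ has a winning strategy can be computed in time $(2cN)^{O(c)}$.
\end{theorem}
The standard argument, with this bound, is recalled in \cref{apx:muller}.

\subsection{Overview of the Reduction}
\label{sec:overview}
In our game, $\adam$ spells out a history and $\eve$ announces the actions of
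her profile along it. She also holds a set of threats that she claims are
blocked at the current history. Suppose that she holds $(p,K)$. Each action of
$p$ splits $K$ into parts according to the next state. Player $p$ sees this
state, so she can handle the parts independently. Hence, for each action, $\eve$
must claim that at least one of the parts is blocked at the next step. This will
be the rule for her moves.

The rule alone lets $\eve$ postpone a claim forever. The objective will allow
this only if the play is indeed losing for $p$ in some topology of the postponed
claim.

\subsection{Reduction to a Muller Game}
\label{sec:reduction}
Fix an arbitrary MTG $\G$ and a set $F_0$ of threats. Let $\Theta$ be the
\emph{closure} of $F_0$, namely the set of all threats $(p,K)$ such that
$K\subseteq K_0$ for some $(p,K_0)\in F_0$. For $s,r\in\St$ and
$\va\in\Act^\Pla$, let
\[
  D(s,\va,r)=\{t\in\Top\mid\delta_t(s,\va)=r\}.
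\]

\subparagraph*{Game construction}
In the game $\cH$, the vertices of $\eve$ are the pairs $(s,F)$ with $s\in\St$
and $F\subseteq\Theta$. Play starts at $(s_0,F_0)$. From $(s,F)$, a round
proceeds as follows.
\begin{enumerate}
\item $\eve$ picks $\va\in\Act^\Pla$ and $f:\St\to2^\Theta$ such that
  \begin{equation}
  \label{eq:rule}
    \forall (p,K)\in F\ \ \forall b\in\Act\ \ \exists r\in\St:\quad
    \bigl(p,\ K\cap D(s,\va[p\mapsto b],r)\bigr)\in f(r).
  \end{equation}
\item $\adam$ picks any state $r\in\St$, and the next round starts at
  $(r,f(r))$.
\end{enumerate}
In terms of the graph, the round passes through two vertices of $\adam$, namely
$(s,F,\va,f)$ and $(s,F,\va,f,r)$. Note that $\eve$ always has a move, since the
function with constant value $\Theta$ satisfies~\eqref{eq:rule}.

\subparagraph*{Objective for $\cH$}
A threat $(p,K)$ \emph{persists} in the round $(s,F,\va,f,r)$ if $(p,K)\in F$
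and $K\subseteq D(s,\va[p\mapsto b],r)$ for some $b\in\Act$. Consider a play
whose rounds start at $(s_0,F_0),(s_1,F_1),\ldots$, and let
$\rho=s_0s_1\cdots$. $\eve$ wins the play if
\begin{equation}
\label{eq:win}
  \text{whenever $(p,K)$ persists in all but finitely many rounds, }
  \rho\notin\textstyle\bigcap_{t\in K}\alpha_{t,p}.
\end{equation}
This is a Muller condition over the colours $\St\cup\Theta$. Indeed, colour
$(s,F,\va,f,r)$ by $s$ and by the threats that do not persist in it, and leave
the other vertices uncoloured. The threats to be tested in~\eqref{eq:win} are
those seen finitely often as colours, and the states seen infinitely often
determine whether $\rho\in\alpha_{t,p}$.

\begin{lemma}
\label{lem:main}
Some profile blocks $F_0$ if and only if $\eve$ has a winning strategy in $\cH$.
\end{lemma}
\begin{proof}
For a sequence of states $s_0s_1\cdots$ we write $h_i=s_0\cdots s_i$.

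Suppose that $\vs$ blocks $F_0$. Let $B(h)$ be the set of threats in $\Theta$
that $\vs$ blocks at $h$. We let $\eve$ tell the truth: when the states so far
form the history $h$, she picks $\va=\vs(h)$ and $f:r\mapsto B(hr)$. Her current
vertex $(s,F)$ then always satisfies $F\subseteq B(h)$.

We first check~\eqref{eq:rule}. Suppose that it fails for $(p,K)\in F$ and
$b\in\Act$. The sets $K_r=K\cap D(s,\va[p\mapsto b],r)$, for $r\in\St$, cover
$K$. For each nonempty $K_r$ we have $(p,K_r)\in\Theta\setminus B(hr)$, so some
strategy $\tau_r$ satisfies $\out_t(\vs[p\mapsto\tau_r],hr)\in\alpha_{t,p}$ for
all $t\in K_r$. Let $\tau$ play $b$ at $h$ and, for each such $r$, agree with
$\tau_r$ on the histories with prefix $hr$. For every $r$ and every $t\in K_r$
we get
\[
  \out_t(\vs[p\mapsto\tau],h)=\out_t(\vs[p\mapsto\tau_r],hr)\in\alpha_{t,p},
\]
which contradicts $(p,K)\in B(h)$.

Next we check~\eqref{eq:win}. Consider a play of this strategy, with states
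$\rho=s_0s_1\cdots$. Suppose that $(p,K)$ persists in every round $i\ge j$, as
witnessed by an action $b_i$. Take a strategy $\tau$ with $\tau(h_i)=b_i$ for
all $i\ge j$. Then $\out_t(\vs[p\mapsto\tau],h_j)=\rho$ for every $t\in K$.
Since $(p,K)\in F_j\subseteq B(h_j)$, we have $\rho\notin\alpha_{t,p}$ for some
$t\in K$. Thus $\eve$ wins.

Conversely, fix a winning strategy of $\eve$. As $\adam$ only picks states, and
may pick any state, each history $h$ that starts with $s_0$ determines a vertex
$(s,F(h))$ and a move $(\va,f)$ of $\eve$ from it, where $f(r)=F(hr)$ for all
$r$. Set $\vs(h)=\va$, and define $\vs$ arbitrarily on the other histories.

To see that $\vs$ blocks $F_0$, let $(p,K_0)\in F_0$, let $\tau$ be a strategy,
and put $\vs'=\vs[p\mapsto\tau]$. We build a sequence $\rho=s_0s_1\cdots$ and
sets $K_i$ with $(p,K_i)\in F(h_i)$. Given $h_i$ and $K_i$,
apply~\eqref{eq:rule} with $b=\tau(h_i)$. It yields a state $s_{i+1}$ such that
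\[
  K_{i+1}:=K_i\cap D(s_i,\vs'(h_i),s_{i+1})
  \qquad\text{satisfies}\qquad (p,K_{i+1})\in F(h_{i+1}).
\]
The sets $K_0\supseteq K_1\supseteq\cdots$ are finite, and are nonempty because
they occur in threats. So they are eventually equal to a nonempty set $K$, and
$K\subseteq D(s_i,\vs'(h_i),s_{i+1})$ for every $i$. This has two consequences.
First, $\out_t(\vs',s_0)=\rho$ for all $t\in K$. Second, in the play where
$\adam$ picks $s_1,s_2,\ldots$, the threat $(p,K)$ persists in every round $i$
with $K_i=K$. $\eve$ wins this play, so by~\eqref{eq:win} some
$t\in K\subseteq K_0$ has $\out_t(\vs',s_0)\notin\alpha_{t,p}$, as required.
\end{proof}

It remains to count. Let $n=|\G|$ and $m=|\Theta|$. The game $\cH$ has at most
$3n^3\,2^{m(n+1)}$ vertices and at most $n+m$ colours. Building it, and solving
it by \cref{thm:muller}, gives the following.

\begin{corollary}
\label{cor:block}
Given an MTG of size $n$ and a set of threats whose closure has $m$ elements, we
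can decide in time $2^{O((n+m)^3)}$ whether some profile blocks the set.
\end{corollary}

By \cref{lem:threats}, an MTG $\G$ has a CNE if and only if $F_T$ can be blocked
in $\G^+$ for one of the $2^{|\Pla|\cdot|\Top|}$ tuples $T$. For each tuple we
apply \cref{cor:block}, with $n$ polynomial in $|\G|$ and
$m\le 2|\Pla|\cdot2^{|\Top|}$. The total time is doubly exponential in $|\G|$,
which proves \cref{thm:CNE}.

\section{Existence of Greedy NE is in EXPTIME}
\label{sec:GNE}
The second decidability result of~\cite{AG22} needs no new construction.

\begin{theorem}
Whether a given MTG has a GNE can be decided in EXPTIME.
\end{theorem}
\begin{proof}
In the definition of $F_T$, replace $(p,T_p\cup\{t\})$ by $(p,\{t\})$. A profile
$\vs$ blocks the new set if and only if
$\WinTop^p(\vs[p\mapsto\tau])\subseteq T_p\subseteq\WinTop^p(\vs)$ for all
$p\in\Pla$ and all $\tau$. Since $\tau=\sigma_p$ is allowed, this says exactly
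that $\vs$ is a GNE with winning sets $T$. The new set is its own closure, so
$m=|\Pla|\cdot|\Top|$. Hence \cref{cor:block} handles each of the exponentially
many tuples $T$ in exponential time.
\end{proof}

\section{Discussion, Extensions and Future Work}
\label{sec:discussion}
Both notions of equilibrium amount to blocking a set of threats, and the two
upper bounds differ only because the closures differ in size. We end with two
more uses of \cref{cor:block}, and with a question that it does not answer.

\subparagraph*{Counting winning topologies}
Almagor and Guendelman also propose equilibria in which no player can increase
the \emph{number} of her winning topologies, and leave them for future work. To
treat them, keep the threats of the shadows in $F_T$, and give $p$ the threats
$(p,K)$ with $|K|=|T_p|+1$. A profile $\vs$ blocks this set if and only if, for
all $p$, we have $T_p\subseteq\WinTop^p(\vs)$ and
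$|\WinTop^p(\vs[p\mapsto\tau])|\le|T_p|$ for all $\tau$. Taking $\tau=\sigma_p$
once more, we see that this describes the counting equilibria with winning sets
$T$. Their existence is therefore decidable in 2-EXPTIME as well.

\subparagraph*{Few topologies}
The second exponential in \cref{thm:CNE} comes from $|\Top|$ alone. If
$|\Top|=O(\log|\G|)$, then $m$ is polynomial, and CNE existence is decided in
exponential time.

\subparagraph*{Lower bounds}
We have simplified the proof of the 2-EXPTIME bound, but have not lowered the
bound in general. The question of its optimality, raised in~\cite{AG22}, is not
addressed here.

\begin{thebibliography}{11}

\bibitem{AG22}
Shaull Almagor and Shai Guendelman.
\newblock Concurrent games with multiple topologies.
\newblock In {\em CONCUR 2022}, volume 243 of {\em LIPIcs}, pages 34:1--34:18,
  2022. Full version: arXiv:2207.02596.

\bibitem{AA26}
Eden Asta and Guy Avni.
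\newblock Playing against a partially-known opponent.
\newblock arXiv:2611.36347, 2026.

\bibitem{BMMRV21}
Rapha{\"e}l Berthon, Bastien Maubert, Aniello Murano, Sasha Rubin, and
  Moshe~Y. Vardi.
\newblock Strategy logic with imperfect information.
\newblock {\em ACM Transactions on Computational Logic}, 22(1), 2021.

\bibitem{BBMU15}
Patricia Bouyer, Romain Brenguier, Nicolas Markey, and Michael Ummels.
\newblock Pure {N}ash equilibria in concurrent deterministic games.
\newblock {\em Logical Methods in Computer Science}, 11(2:9), 2015.

\bibitem{CD10}
Krishnendu Chatterjee and Laurent Doyen.
\newblock The complexity of partial-observation parity games.
\newblock In {\em LPAR 2010}, pages 1--14. Springer, 2010.

\bibitem{CD14}
Krishnendu Chatterjee and Laurent Doyen.
\newblock Games with a weak adversary.
\newblock In {\em ICALP 2014}, pages 110--121. Springer, 2014. Full version:
  arXiv:1404.5453.

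\bibitem{McN93}
Robert McNaughton.
\newblock Infinite games played on finite graphs.
\newblock {\em Annals of Pure and Applied Logic}, 65(2):149--184, 1993.

\bibitem{MH84}
Satoru Miyano and Takeshi Hayashi.
\newblock Alternating finite automata on $\omega$-words.
\newblock {\em Theoretical Computer Science}, 32:321--330, 1984.

\bibitem{RCDH07}
Jean-Fran{\c{c}}ois Raskin, Krishnendu Chatterjee, Laurent Doyen, and
  Thomas~A. Henzinger.
\newblock Algorithms for omega-regular games with imperfect information.
\newblock {\em Logical Methods in Computer Science}, 3(3), 2007.

\bibitem{VJJ23}
Marck van~der Vegt, Nils Jansen, and Sebastian Junges.
\newblock Robust almost-sure reachability in multi-environment {MDP}s.
\newblock In {\em TACAS 2023}. Springer, 2023. arXiv:2301.11296.

\bibitem{Zie98}
Wies{\l}aw Zielonka.
\newblock Infinite games on finitely coloured graphs with applications to
  automata on infinite trees.
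\newblock {\em Theoretical Computer Science}, 200(1--2):135--183, 1998.

\end{thebibliography}

\appendix
\section{Proof of \cref{thm:muller}}
\label{apx:muller}
This is the recursive algorithm of~\cite{McN93,Zie98}. A \emph{subgame} is a set
$U$ of vertices, each of which has a successor in $U$. Within $U$, the
\emph{$P$-attractor} of a set $X$ consists of the vertices from which player $P$
can force a visit to $X$. It is computable in polynomial time. Its complement in
$U$ is a subgame, which $P$ cannot leave by a move within $U$.

We partition each nonempty subgame $U$ into the vertices won by $\eve$ and those
won by $\adam$. Let $C_U$ be the set of colours that occur in $U$. Let $P$ be
the player who wins when the colours seen infinitely often are exactly $C_U$,
and let $Q$ be the opponent. If $C_U=\emptyset$, then $P$ wins every play.
Otherwise, for each $x\in C_U$, remove from $U$ the $P$-attractor of the
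vertices that carry $x$. Solve the remaining subgame $U_x$, which has fewer
colours, recursively. There are two cases.
\begin{itemize}
\item \emph{$P$ wins from every vertex of every $U_x$.} Then $P$ wins from every
  vertex of $U$, by treating the colours of $C_U$ in cyclic order. While the
  current colour is $x$ and the play is in $U_x$, she follows a winning strategy
  for $U_x$. Once the play is outside $U_x$, she forces a visit to $x$, and one
  move later she turns to the next colour. Either all of $C_U$ is seen
  infinitely often, or a suffix of the play follows her winning strategy in some
  $U_x$.
\item \emph{In some $U_x$, the set $X$ of vertices won by $Q$ is nonempty.}
  Since $P$ cannot leave $U_x$, player $Q$ wins from $X$ also in $U$, and hence
  from the $Q$-attractor $Y$ of $X$ in $U$. We continue with $U\setminus Y$ in
  place of $U$. Every vertex of $U\setminus Y$ has the same winner there as in
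  $U$, because $Q$ cannot leave $U\setminus Y$, and $P$ can leave it only by
  entering $Y$.
\end{itemize}
The second case removes at least one vertex each time. Solving $U$ therefore
takes at most $cN$ recursive calls on subgames with fewer colours, and further
time polynomial in $N$ and $2^c$. These calls are nested to depth at most $c$,
so the total time is $(2cN)^{O(c)}$.\qed

\end{document}
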